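# A short proof of adaptation to lowest density regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of the density-dependent risk bound of Patschkowski and Rohde (2016) for pointwise adaptive estimation of anisotropic Hölder densities. Their estimator is left unchanged. The main observation is that the inequality which compares biases at different bandwidths, when applied to the squared kernel, also compares variances. One application of Bernstein's inequality then reduces the analysis of the selection rule to the triangle inequality. The resulting bound has a smaller logarithmic factor than the original one, and the threshold constant can be chosen independently of the kernel and of the range of adaptation.

## 1. Introduction

The variance of a kernel density estimator is small wherever the density is small. Butucea (2001) showed that this affects the exact constant in pointwise adaptive estimation, and Goldenshluger and Lepski (2014) used local empirical majorants to estimate densities on $\mathbb R^d$ under $L_p$-loss. Patschkowski and Rohde (2016), cited below as PR, proved that it also affects the pointwise rate of convergence. For a density $p$ with unknown anisotropic Hölder exponent $\beta\in(0,2]^d$, their estimator attains at the point $t$ the rate
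$$
\tilde\psi^n_{p(t),\beta}:=\Big[n^{-\bar\beta/(\bar\beta+1)}\vee\big(p(t)/n\big)^{\bar\beta/(2\bar\beta+1)}\Big](\log n)^{3/2},\qquad \frac1{\bar\beta}=\sum_{i=1}^d\frac1{\beta_i},
$$
which can be faster than $n^{-1/2}$. This is their main result, Theorem 3.3. Rates of the same form were later obtained by Ray and Schmidt-Hieber (2016) for wavelet thresholding in a univariate white noise model with square-root link.

The proof in PR rests on seven lemmas, six of which are proved in a supplement. It splits the risk according to the random ordering of the estimated variances, and sums moment bounds over all possible values of the selected bandwidth. The difficulty is that the selection rule involves the componentwise maximum of two bandwidths. The variance at this maximum has to be controlled, although variances need not be monotone in the bandwidth.

In this article, we obtain that control in one line. Up to a known factor, the variance bound is the mean of the kernel estimator with kernel $K^2$. The usual inequality for differences of biases therefore applies to it, and yields
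$$
s_{k\wedge m}^2\le s_k^2+s_m^2. \tag{1.1}
$$
Here $s_j$ is the population version of the threshold scale at bandwidth $2^{-j}$, the index $k$ is a suitable reference index, and $m$ is arbitrary. The remaining argument is deterministic, on a single event of high probability. No moment bounds are needed, because the loss is bounded and the rate is never faster than $n^{-2/3}$. The only external result used is Bernstein's inequality. The lower bounds and the results on support recovery in PR are not treated here.

Section 2 fixes the notation. Section 3 recalls the estimator and states the risk bound, which is proved in Section 4 from three elementary lemmas. These are proved in the Appendix.

## 2. Preliminaries and notation

Let $X_1,\dots,X_n$, $n\ge2$, be independent with continuous Lebesgue density $p$ on $\mathbb R^d$. The kernel $K$ is a bounded probability density which vanishes outside $[-1,1]^d$ and is even in each coordinate. The symmetric nonnegative product kernels of PR are of this type.

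Products of vectors are taken componentwise. For $j,m\in\mathbb N_0^d$, we write $|j|=\sum_i j_i$ and $2^{\pm j}=(2^{\pm j_1},\dots,2^{\pm j_d})$, and $j\wedge m$ is the componentwise minimum. The kernel estimator with bandwidth $2^{-j}$ is
$$
\hat p_{n,j}(t)=\frac{2^{|j|}}n\sum_{i=1}^nK\big(2^j(t-X_i)\big).
$$

Let $e_1,\dots,e_d$ be the unit vectors. For $\beta\in(0,2]^d$ and $L>0$, the class $\mathscr P_d(\beta,L)$ consists of the continuous densities $p$ such that, for all $x\in\mathbb R^d$, $v\in\mathbb R$ and $i=1,\dots,d$,
$$
\begin{aligned}
|p(x+ve_i)-p(x)|&\le L|v|^{\beta_i}&&\text{if }\beta_i\le1,\\
|p(x+ve_i)-p(x)-v\,\partial_ip(x)|&\le L|v|^{\beta_i}&&\text{if }\beta_i>1.
\end{aligned}
$$
In both cases, averaging over $v$ and $-v$ gives
$$
\Big|\frac{p(x+ve_i)+p(x-ve_i)}2-p(x)\Big|\le L|v|^{\beta_i}. \tag{2.1}
$$

The range of adaptation is a rectangle
$$
\mathcal R(\beta^*,L^*)=\prod_{i=1}^d[\beta^*_{i,l},\beta^*_{i,u}]\times[L^*_l,L^*_u]\subset(0,2]^d\times(0,\infty).
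$$
As in PR, $c_1$ denotes a common upper bound for all $p\in\mathscr P_d(\beta,L)$ with $(\beta,L)$ in this range. By Lemma 4.1 below with $k=0$, one possible choice is $\|K\|_{\sup}+2dL_u^*$.

## 3. Adaptation to lowest density regions

The estimator of PR belongs to the family of procedures initiated by Lepski (1990). It adapts the anisotropic rule of Kerkyacharian, Lepski and Picard (2001) and Klutchnikoff (2005) by using estimated variances both as thresholds and to order the bandwidths.

Our analysis borrows from this literature as well. The comparison with a reference index $k$ through the index $k\wedge\hat j$ is due to Kerkyacharian, Lepski and Picard (2001), and arguing on one favorable event is a standard way to analyze Lepski's method. Goldenshluger and Lepski (2014, Theorem 1) prove a pathwise oracle inequality with empirical majorants for a different rule. Their criterion contains a supremum of majorants over all larger bandwidths. The rule of PR has no such term, and (1.1) takes its place.

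*The estimator.* Let
$$
\mathcal J=\big\{j\in\mathbb N_0^d:\ 2^{|j|}\le n/\log^2n\big\},
$$
and define the truncated variance estimator
$$
\hat\sigma_t^2(j)=\min\bigg\{\max\bigg[\frac{4^{|j|}\log^2n}{n^2},\ \frac{4^{|j|}}{n^2}\sum_{i=1}^nK^2\big(2^j(t-X_i)\big)\bigg],\ \frac{2^{|j|}c_1\|K\|_2^2}{n}\bigg\}. \tag{3.1}
$$
Given a constant $c_3$, an index $j\in\mathcal J$ is called admissible if
$$
|\hat p_{n,j\wedge m}(t)-\hat p_{n,m}(t)|\le c_3\sqrt{\hat\sigma_t^2(m)\log n}\quad\text{for all }m\in\mathcal J\text{ with }\hat\sigma_t^2(m)\ge\hat\sigma_t^2(j). \tag{3.2}
$$
Let $\hat j$ minimize $\hat\sigma_t^2(j)$ among the admissible indices, and put
$$
\hat p_n(t)=\hat p_{n,\hat j}(t)\wedge c_1. \tag{3.3}
$$
Ties, and the case that no index is admissible, may be resolved by any measurable choice in $\mathcal J$. This is the estimator defined by (3.7)–(3.9) in PR.

*The risk bound.* For $x\ge0$, set
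$$
\rho^n_{x,\beta}:=\Big(\frac{(\log n)^{3/2}}n\Big)^{\bar\beta/(\bar\beta+1)}\vee\Big(\frac{x\log n}n\Big)^{\bar\beta/(2\bar\beta+1)}.
$$

**Theorem 3.1 (Upper bound).** *Let $r\ge1$, and suppose that*
$$
c_3\ge5\max\Big\{1,\sqrt{3r\bar\beta/(\bar\beta+1)}\Big\} \tag{3.4}
$$
*for all $\beta$ in the range of adaptation. Then there is a constant $c_4$, depending only on $\beta^*,L^*,r$ and on $d,K,c_1,c_3$, such that for all $n\ge2$,*
$$
\sup_{(\beta,L)\in\mathcal R(\beta^*,L^*)}\ \sup_{p\in\mathscr P_d(\beta,L)}\ \sup_{t\in\mathbb R^d}\ \mathbb E_p^{\otimes n}\bigg(\frac{|\hat p_n(t)-p(t)|}{\rho^n_{p(t),\beta}}\bigg)^r\le c_4.
$$

**Remark 3.2.** (i) The theorem contains Theorem 3.3 of PR. First, $\rho^n_{x,\beta}\le2\tilde\psi^n_{x,\beta}$ for all $n\ge2$. This is clear if $\log n\geq1$, and for $n=2$ it follows from $1/2<(\log2)^{3/2}<1$. Second, every threshold constant allowed in PR is covered. With $\theta=r\bar\beta/(\bar\beta+1)$, their conditions (5.16)–(5.17) force $c_3\ge8\sqrt2\,(1+\theta)$, and this implies (3.4) because $2\sqrt\theta\le1+\theta$.

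(ii) Since $\bar\beta\le2$, the choice $c_3=8\sqrt r$ satisfies (3.4) for every kernel, dimension and range of adaptation.

(iii) If $p(t)$ is bounded away from zero, the bound is of order $(\log n/n)^{\bar\beta/(2\bar\beta+1)}$. This is the familiar rate of pointwise adaptation, with no additional logarithmic factor.

## 4. Lemmas 4.1–4.3, proof of Theorem 3.1

Fix $(\beta,L)\in\mathcal R(\beta^*,L^*)$, $p\in\mathscr P_d(\beta,L)$ and $t\in\mathbb R^d$. The phrase "for large $n$" means for $n\ge n_0$, where $n_0\ge3$ depends only on $\beta^*,L^*,d,K,c_1,c_3$. Abbreviate
$$
\ell=\log n,\qquad\rho=\rho^n_{p(t),\beta},\qquad\lambda=c_3/5\ge1,\qquad\nu=\|K\|_2^2\le\|K\|_{\sup}.
$$
For a function $g$, put
$$
\hat\mu_j(g)=\frac{2^{|j|}}n\sum_{i=1}^ng\big(2^j(t-X_i)\big),\qquad\mu_j(g)=\mathbb E_p^{\otimes n}\hat\mu_j(g)=\int g(u)\,p(t-2^{-j}u)\,du.
$$
We write $\hat p_j=\hat\mu_j(K)=\hat p_{n,j}(t)$, $\hat q_j=\hat\mu_j(K^2)$ and $q_j=\mu_j(K^2)$. Finally, let
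$$
w_j=2^{|j|}\ell/n,\qquad T_j(x)=(x\vee\ell w_j)\wedge c_1\nu.
$$
The map $T_j$ is nondecreasing and 1-Lipschitz, and $\mathcal J=\{j:\ell w_j\le1\}$. By (3.1), the threshold in (3.2) equals $c_3\hat s_m$, where we define the nonnegative quantities $\hat s_j$ and $s_j$ by
$$
\hat s_j^2:=\ell\,\hat\sigma_t^2(j)=w_jT_j(\hat q_j),\qquad s_j^2:=w_jT_j(q_j).
$$
For $j\in\mathcal J$, we have $q_j\le c_1\nu$ and $\ell w_j\le1$. Hence $T_j(q_j)\ge q_j$ and $T_j(q_j)\ge(1\wedge c_1\nu)\,\ell w_j$. Since $\ell\to\infty$, it follows that for large $n$,
$$
w_jq_j\le s_j^2\qquad\text{and}\qquad2\lambda\|K\|_{\sup}\,w_j\le s_j\qquad\text{for all }j\in\mathcal J. \tag{4.1}
$$

The first lemma bounds biases and their differences by
$$
B_k:=2L\sum_{i=1}^d2^{-k_i\beta_i}.
$$
For $g=K$, it is the classical bias bound together with the inequality of Klutchnikoff (2005), quoted in PR as Lemma 5.7. For $g=K^2$, the first assertion is close to Lemma 5.1(i) of PR, and the second is what gives (1.1).

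**Lemma 4.1.** *For $g\in\{K,K^2\}$ and all $k,m\in\mathbb N_0^d$,*
$$
\big|\mu_k(g)-\|g\|_1\,p(t)\big|\le\|g\|_1B_k,\qquad\big|\mu_{k\wedge m}(g)-\mu_m(g)\big|\le\|g\|_1B_k.
$$

The second lemma provides the reference index.

**Lemma 4.2.** *There is a constant $c_5=c_5(\beta^*,L^*,d,K)$ such that, for large $n$, some nonrandom $k\in\mathcal J$ satisfies $B_k\le s_k\le c_5\rho$.*

The third lemma contains all the probability that is needed.

**Lemma 4.3.** *For large $n$, the event*
$$
\Omega=\Big\{|\hat p_j-\mu_j(K)|\le\lambda s_j\ \text{ and }\ |\hat s_j^2-s_j^2|\le s_j^2/2\ \text{ for all }j\in\mathcal J\Big\}
$$
*has probability at least $1-n^{-\lambda^2/3}$.*

**Proof of Theorem 3.1.** Let $n$ be large, take $k$ from Lemma 4.2, and let $m\in\mathcal J$ be arbitrary. Then $w_{k\wedge m}\le w_k\wedge w_m$. In particular, $k\wedge m\in\mathcal J$ and $T_{k\wedge m}\le T_m$. Lemma 4.1 with $g=K^2$ gives $q_{k\wedge m}\le q_m+\nu B_k$, and therefore
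$$
s_{k\wedge m}^2\le w_{k\wedge m}\big(T_m(q_m)+\nu B_k\big)\le s_m^2+\nu w_kB_k\le s_m^2+s_k^2.
$$
The last step uses $B_k\le s_k$ and $\nu w_k\le s_k$, the latter by (4.1). This proves (1.1).

We now work on $\Omega$, where $s_j\le\sqrt2\,\hat s_j$ for all $j\in\mathcal J$. By Lemma 4.1 with $g=K$ and by (1.1), every $m\in\mathcal J$ satisfies
$$
\begin{aligned}
|\hat p_{k\wedge m}-\hat p_m|&\le B_k+\lambda s_{k\wedge m}+\lambda s_m\\
&\le(2+\sqrt2)\,\lambda\,(s_k\vee s_m)\le c_3\,(\hat s_k\vee\hat s_m),
\end{aligned}\tag{4.2}
$$
because $(2+\sqrt2)\sqrt2<5$. Applied to those $m$ with $\hat s_m\ge\hat s_k$, inequality (4.2) says that $k$ is admissible. Hence $\hat j$ is admissible as well, and $\hat s_{\hat j}\le\hat s_k$. Consequently, (4.2) with $m=\hat j$, and (3.2) with $j=\hat j$ and $m=k$, give
$$
|\hat p_{k\wedge\hat j}-\hat p_{\hat j}|\le c_3\hat s_k\qquad\text{and}\qquad|\hat p_{k\wedge\hat j}-\hat p_k|\le c_3\hat s_k.
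$$
Moreover, $|\hat p_k-p(t)|\le\lambda s_k+B_k\le2\lambda s_k$ and $\hat s_k\le\sqrt{3/2}\,s_k$. Truncation at $c_1\ge p(t)$ does not increase the error. Thus, on $\Omega$,
$$
|\hat p_n(t)-p(t)|\le2c_3\hat s_k+2\lambda s_k\le3c_3s_k\le3c_3c_5\,\rho.
$$

The error never exceeds $c_1$, since $\hat p_n(t)$ and $p(t)$ both lie in $[0,c_1]$. By Lemma 4.3 and (3.4),
$$
\mathbb P^{\otimes n}(\Omega^c)\le n^{-\lambda^2/3}\le n^{-r\bar\beta/(\bar\beta+1)}\le\rho^r.
$$
For $n\ge n_0$, we conclude that
$$
\mathbb E_p^{\otimes n}|\hat p_n(t)-p(t)|^r\le\big((3c_3c_5)^r+c_1^r\big)\,\rho^r.
$$
For $2\le n<n_0$, we have $\rho\ge1/(2n_0)$, so the standardized risk is at most $(2n_0c_1)^r$. None of these constants depends on $(\beta,L)$, $p$ or $t$. ∎

## Appendix: Proofs of Lemmas 4.1–4.3

**Proof of Lemma 4.1.** For $h\in[0,1]^d$, let $F(h)=\int g(u)\,p(t-hu)\,du$. Then $F(2^{-j})=\mu_j(g)$ and $F(0)=\|g\|_1p(t)$.

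Let $h'$ arise from $h$ by setting the $i$th entry to zero. The point $x=t-h'u$ does not depend on $u_i$, and $g$ is even in $u_i$. By (2.1),
$$
|F(h)-F(h')|=\bigg|\int g(u)\Big[\frac{p(x+h_iu_ie_i)+p(x-h_iu_ie_i)}2-p(x)\Big]du\bigg|\le\|g\|_1Lh_i^{\beta_i}.
$$
Hence moving the $i$th argument of $F$ between two points of $[0,2^{-k_i}]$ changes $F$ by at most $2\|g\|_1L2^{-k_i\beta_i}$.

One such move per coordinate leads from $0$ to $2^{-k}$. At most one such move per coordinate leads from $2^{-m}$ to $2^{-(k\wedge m)}$, since only the coordinates with $m_i>k_i$ change. Summing over $i$ proves both claims. ∎

**Proof of Lemma 4.2.** Let $b>0$ be the smallest value of $\bar\beta$ in the range of adaptation. For large $n$,
$$
\rho\le\big((1\vee c_1)\,\ell^{3/2}/n\big)^{b/(2b+1)},
$$
so $\sqrt\ell\,\rho\to0$ uniformly in $\beta$, $p$ and $t$. With $w=\rho^{-1/\bar\beta}\ell/n$, the definition of $\rho$ is equivalent to the balance equation
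$$
\rho^2=\ell w^2\vee p(t)w. \tag{A.1}
$$
Put
$$
\eta=\frac{\sqrt{1\wedge\nu}}{1+4dL_u^*},\qquad k_i=\Big\lceil\frac1{\beta_i}\log_2\frac1{\eta\rho}\Big\rceil,\qquad C=2^d\eta^{-1/b}.
$$
For large $n$, we have $k\in\mathbb N_0^d$, $B_k\le2dL\eta\rho$ and $w\le w_k\le Cw$. By (A.1), the quantity $\bar s:=(\ell w_k^2\vee\nu p(t)w_k)^{1/2}$ therefore satisfies
$$
2B_k\le\sqrt{1\wedge\nu}\,\rho\le\bar s\le C\sqrt{1\vee\nu}\,\rho. \tag{A.2}
$$

It remains to compare $s_k$ with $\bar s$. For large $n$, (A.1) gives $\ell w_k\le C\sqrt\ell\,\rho\le1\wedge c_1\nu$. Thus $k\in\mathcal J$ and $s_k^2=\ell w_k^2\vee q_kw_k$. Also, $\nu w_k\le\sqrt\ell\,w_k\le\bar s$ for large $n$. Lemma 4.1 with $g=K^2$ and (A.2) now yield
$$
|s_k^2-\bar s^2|\le w_k\,|q_k-\nu p(t)|\le\nu w_kB_k\le\bar s^2/2.
$$
Hence $\bar s/2\le s_k\le2\bar s$, and (A.2) gives the claim with $c_5=2C\sqrt{1\vee\nu}$. ∎

**Proof of Lemma 4.3.** We use Bernstein's inequality in the following form [see Boucheron, Lugosi and Massart (2013), Chapter 2]. If $\xi_1,\dots,\xi_n$ are independent and identically distributed with values in $[0,H]$ and $\mathbb E\xi_1^2\le v$, then for all $u>0$,
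$$
\mathbb P\bigg(\Big|\frac1n\sum_{i=1}^n\xi_i-\mathbb E\xi_1\Big|>u\bigg)\le2\exp\Big(-\frac{nu^2}{2v+2Hu/3}\Big).
$$
Let $j\in\mathcal J$, and let $g$ be either $K$ or $K^2/\|K\|_{\sup}$, so that $0\le g\le K$. By (4.1), the variables $\xi_i=2^{|j|}g(2^j(t-X_i))$ satisfy
$$
0\le\xi_i\le\frac n\ell\,\|K\|_{\sup}w_j\le\frac n\ell\cdot\frac{s_j}{2\lambda},\qquad\mathbb E\xi_i^2\le\frac n\ell\,w_jq_j\le\frac n\ell\,s_j^2.
$$
Taking $u=\lambda s_j$ gives
$$
\mathbb P^{\otimes n}\big(|\hat\mu_j(g)-\mu_j(g)|>\lambda s_j\big)\le2n^{-3\lambda^2/7}.
$$
There are at most $2(1+\log_2n)^d$ pairs $(j,g)$, and $3/7>1/3$. So for large $n$, with probability at least $1-n^{-\lambda^2/3}$, all $j\in\mathcal J$ satisfy
$$
|\hat p_j-\mu_j(K)|\le\lambda s_j\qquad\text{and}\qquad|\hat q_j-q_j|\le\lambda\|K\|_{\sup}s_j.
$$
Since $T_j$ is 1-Lipschitz, the second inequality and (4.1) imply
$$
|\hat s_j^2-s_j^2|\le w_j\,|\hat q_j-q_j|\le s_j^2/2.\qquad∎
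$$
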